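\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Syzygies of moduli spaces of connections]{Very ampleness and syzygies of line bundles on moduli spaces of connections over a compact Riemann surface}
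\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact Riemann surface, and let $\M_{pc}$ be a moduli space of parabolic connections over $X$ with generic residues. We show that every ample line bundle on $\M_{pc}$ is very ample and has no higher cohomology, and that its section ring has a linear resolution. Thus the ring is generated in degree one, the relations are generated by quadrics, and Green's property $N_p$ holds for all $p$. There is no restriction on the rank or the genus. For genus at least two, we also show that the theta line bundle on the singular moduli space of holomorphic connections is very ample in every rank. The embedding is given by explicit Wronskian determinants, and these span a dense subspace of the space of all holomorphic sections.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

Simpson \cite{S1}, \cite{S2} constructed the moduli space $\M_{dR}(r)$ of holomorphic connections of rank $r$ over a compact Riemann surface $X$. Moduli spaces of parabolic connections were constructed by Inaba \cite{In} and Inaba--Saito \cite{IS}. Their Picard groups have been computed in genus $g\geq 3$ by Biswas--Raghavendra \cite{BR} for a central residue, and by Singh \cite{Si} for full flags and generic rational weights. The answer is the same as for the corresponding moduli space of bundles. Here we study the sections of these line bundles and the equations they satisfy.

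For moduli spaces of bundles, the linear systems behave badly. Raynaud \cite{Ra} found base points of the theta line bundle, and no fixed power of it is base point free for all ranks and genera \cite[Corollary 6.9]{Po}. Bounds for very ampleness that depend on the rank are given in \cite{EP}. Even on a Jacobian one needs the third power of theta to obtain an embedding, and Pareschi's theorem \cite{Pa} gives the property $N_p$ from the power $p+3$ onwards. We shall see that for connections no power is needed.

Let $S\subset X$ be a nonempty finite set. At each point of $S$ fix a semisimple conjugacy class of residues, subject to the genericity conditions of section \ref{pre}. Let $\M_{pc}$ denote the moduli space of parabolic connections with these residues, with either free or fixed determinant. The genus is arbitrary, and the moduli spaces of \cite{BR} and \cite{Si} are special cases.

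Let $L$ be an ample line bundle on $\M_{pc}$, and put
$$V=\HH^0(\M_{pc},L),\qquad R(L)=\C\oplus\bigoplus_{q\geq 1}\HH^0(\M_{pc},L^q).$$
Our main result is that $L$ is very ample, that $\HH^i(\M_{pc},L)=0$ for $i>0$, and that (see Theorem \ref{thm:main})
$$\Tor_p^{\Sym V}(R(L),\C)_{p+q}=0\qquad\text{for all } p\geq 0,\ q\geq 2 .$$
So $R(L)$ is generated by $V$, its ideal is generated by quadrics, and all further syzygies are linear. Among projective varieties, only those of minimal degree have such a resolution; here the variety is not complete and $V$ is infinite dimensional. The result applies to every tautological line bundle of positive level, whatever its parabolic characters (see Proposition \ref{prop:cone}).

Next, let $g\geq 2$ and let $\Theta$ be the theta line bundle on $\M_{dR}(r)$. We prove that (see Theorem \ref{thm:va})
$$\Theta \text{ is very ample on } \M_{dR}(r) \text{ for every } r\geq 1 .$$
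In particular, Raynaud's base points disappear once the bundle is given a connection. The embedding uses sections that we call block Wronskians. Every holomorphic section of $\Theta$ is a locally uniform limit of linear combinations of them (see Theorem \ref{thm:dense}). For a simply connected semisimple group $G$, we deduce that every ample line bundle on the moduli space of $G$-connections separates all finite subschemes (see Corollary \ref{cor:G}).

The main point is a positivity property of the diagonal of $\M_{pc}\times\M_{pc}$. We construct vector bundles on $\M_{pc}$ that separate points and tangent vectors, and that have \emph{unbounded rank but a fixed determinant}. It follows that the Seshadri constant of the diagonal is infinite (see Proposition \ref{prop:diag}). We also show that the block Wronskians have arbitrarily high poles, uniformly along the divisor at infinity. This makes the Kawamata--Viehweg theorem available on the open variety (see Theorem \ref{thm:van}).

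Several of the tools have a history. The passage from diagonals to syzygies is due to Green \cite{Gr}, see also \cite{Ina}. It was combined with Seshadri constants for abelian varieties by Hwang--To \cite{HT} and Lazarsfeld--Pareschi--Popa \cite{LPP}, and section \ref{syz} follows their scheme. Laurent coefficients of sections are used as coordinates in the Krichever construction \cite{SW}. Determinantal sections are used to construct moduli spaces in \cite{Fa} and \cite{AK}. Ben-Zvi--Biswas \cite{BB} use flat frames to obtain scalar invariants from the Szeg\H{o} kernel.

\section{Preliminaries}\label{pre}

Varieties are reduced and quasi-projective over $\C$. A line bundle is \emph{very ample} if finitely many of its sections define a locally closed embedding in a projective space. We write $\Q$-line bundles additively, and call one \emph{semiample} if a positive multiple of it is globally generated. The semiample $\Q$-line bundles form a convex cone.

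We regard $X$ as an algebraic curve of genus $g$. For a field $K\supset\C$ and a bundle $E$ on $X_K$, let $E_\eta$ be the space of rational sections of $E$. A connection on $E$ makes $E_\eta$ a differential module over $K(X)$. We call the connection \emph{irreducible} if this module is simple.

A \emph{residue datum} $\nu$ of rank $r$ assigns to each $x\in S$ distinct complex numbers $\nu^x_i$ with multiplicities $m^x_i>0$, such that
$$\sum_i m^x_i=r\qquad\text{and}\qquad d:=-\sum_{x,i}m^x_i\nu^x_i\in\Z .$$
We always assume that $\nu$ is \emph{generic}, in the following sense.
\begin{enumerate}
\item[(G1)] $\nu^x_i-\nu^x_j\notin\Z$ for $i\neq j$.
\item[(G2)] If $0<r'<r$, and if integers $0\leq n^x_i\leq m^x_i$ satisfy $\sum_i n^x_i=r'$ for every $x$, then $\sum_{x,i}n^x_i\nu^x_i\notin\Z$.
\end{enumerate}
A \emph{parabolic connection of type $\nu$} is a bundle $E$ with a logarithmic connection $\nabla:E\to E\otimes\Omega^1_X(S)$ such that, for every $x\in S$,
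\begin{equation}\label{eq:res}
\prod_i\bigl(\Res(\nabla,x)-\nu^x_i\bigr)=0
\end{equation}
and the $\nu^x_i$-eigenspace $E^x_i$ has dimension $m^x_i$. The eigenspaces determine the parabolic flags. Families are defined by the same conditions.

\begin{lemma}\label{lem:irr}
Let $K\supset \C$ be an algebraically closed field.
\begin{enumerate}
\item Every parabolic connection of type $\nu$ on $X_K$ is irreducible.
\item Let $E,E'$ be families over $K$ or over $K[\epsilon]/(\epsilon^2)$, both of type $\nu$ or both holomorphic. Every horizontal isomorphism $E_\eta\to E'_\eta$ extends to an isomorphism $E\to E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A differential submodule of $E_\eta$ saturates to a $\nabla$-invariant subbundle. Its degree is minus the sum of the traces of its residues. By (G2) its rank is $0$ or $r$, which proves (1).

Suppose that a horizontal map has a pole of order $j>0$ at $x$, with leading coefficient $\phi\neq0$. Then
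$$\Res(\nabla',x)\,\phi-\phi\,\Res(\nabla,x)=j\phi .$$
The residues vanish at a nonsingular point. For $x\in S$, the eigenvalues of the operator on the left are the differences $\nu^x_a-\nu^x_b$, none of which equals $j$. So neither the isomorphism nor its inverse has a pole.
\end{proof}

In particular, all connections of type $\nu$ are stable. By \cite{In} for $m^x_i=1$, and by \cite{IS} in general, their moduli space $\M_{pc}(r,\nu)$ is a smooth variety of pure dimension with an algebraic symplectic form. The moduli stack is a $\mathbb G_m$-gerbe over it.

Put $\chi=d+r(1-g)$. Scalars act on $\det E^x_i$ and $\det R\Gamma(X,E)$ with weights $m^x_i$ and $\chi$. If a prime $p$ divided all these weights, then $n^x_i=m^x_i/p$ would violate (G2). So the stack has a line bundle of weight one, and a universal family exists.

The determinant map from $\M_{pc}(r,\nu)$ to the moduli space of rank one is equivariant for tensoring by holomorphic connections of rank one. This action is transitive on the target, so the map is smooth. We write $\M_{pc}$ for either $\M_{pc}(r,\nu)$ or a fibre of this map, and assume that $n=\dim\M_{pc}>0$. In both cases
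\begin{equation}\label{eq:K}
\M_{pc}\text{ is smooth}\qquad\text{and}\qquad\omega_{\M_{pc}}\cong\OO .
\end{equation}

Fix a point $o\in X\setminus S$, and a rational function $z$ on $X$ with a simple zero at $o$. For $\ell\geq1$ with $r\mid\ell\chi$, let $\Theta_\ell$ be the line bundle with fibres
$$(\det R\Gamma(X,E))^{-\ell}\otimes(\det E_o)^{\ell\chi/r}.$$
On $\M_{pc}$ we write $\Lambda=\Theta_r$.

Whenever we consider holomorphic connections, we assume $g\geq2$ and take $S=\emptyset$, $d=0$, $\ell=1$. We recall the following from \cite{S1}, \cite{S2}. Connections of rank $r$ framed at $o$ have a fine moduli space $\mathcal R$, which is a normal irreducible variety. The space $\M_{dR}(r)$ is its good quotient by $\mathrm{GL}(r,\C)$, and is also a universal categorical quotient in the category of analytic spaces. The closed orbits are those of the semisimple connections. Monodromy identifies $\M_{dR}(r)^{\an}$ with the analytic space of the character variety. The latter is affine, and its coordinate ring is generated by traces \cite{Pr}.

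Here $\Theta_1=\det R\Gamma(X,E((g-1)o))^{-1}$. For every summand $E'$ of a connection $E$ we have $\chi(E'((g-1)o))=0$. So the automorphisms of a semisimple connection act trivially on the fibre of $\Theta_1$. By Kempf's descent lemma \cite[Th\'eor\`eme 2.3]{DN}, $\Theta_1$ descends to a line bundle $\Theta$ on $\M_{dR}(r)$.

\begin{lemma}\label{lem:ext}
Let $R\supset\C$ be a discrete valuation ring with fraction field $K$, and let $\eta_0$ be the generic point of the special fibre of $X_R$. Let $E$ be a connection on $X_K$, of type $\nu$ or holomorphic. If $E_\eta$ contains an $\OO_{X_R,\eta_0}$-lattice stable under $\nabla_{d/dz}$, then $E$ extends to a family of the same kind over $R$.
\end{lemma}

\begin{proof}
The local sections of $E$ lying in the lattice form a reflexive coherent sheaf on $X_R$. It is locally free because $X_R$ is regular of dimension two. The connection is logarithmic at all points of codimension one, hence everywhere. The identity \eqref{eq:res} extends from $K$ to $R$, and the eigenbundles have constant rank.
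\end{proof}

\section{Wronskians}\label{wr}

In this section and the next, $\M$ denotes either $\M_{pc}$ or $\M_{dR}(r)$. Choose $k$ so large that $E(ko)$ is globally generated and has no $\HH^1$, for every connection $E$ under consideration. Put
$$H=\HH^0(X,E(ko)),\qquad W=E_o,\qquad h=\dim H=\chi+rk .$$
Parallel transport trivializes $E$ on the formal neighbourhood of $o$. So a section $s\in H$ has an expansion
$$s=\sum_{j\geq-k}t_j(s)\,z^j,\qquad t_j\in\Hom(H,W).$$
Each $t_j$ is computed from finitely many covariant derivatives, and is therefore algebraic in families.

Let $e=\ell h/r$. For a sequence $A=(A_j)_{j\geq -k}$ in $\Hom(\C^\ell,\C^e)$ with finitely many nonzero terms, define the \emph{block Wronskian}
\begin{equation}\label{eq:theta}
\theta_A(E)=\det\Bigl(\sum_j t_j\otimes A_j:\ H\otimes\C^\ell\longrightarrow W\otimes\C^e\Bigr).
\end{equation}
Since
\begin{equation}\label{eq:detH}
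\det H\cong\det R\Gamma(X,E)\otimes(\det W)^k,
\end{equation}
this is a section of $\Theta_\ell$ over $\M$. For example, on $\M_{dR}(r)$ the determinant of $(t_{-k},\dots,t_{-g})$ is the usual theta function, which vanishes when $\HH^0(X,E((g-1)o))\neq0$.

The next lemma is a form of Burnside's theorem.

\begin{lemma}\label{lem:span}\mbox{}
\begin{enumerate}
\item Let $K\supset\C$ be algebraically closed. Let $E_1,\dots,E_p$ be pairwise non-isomorphic irreducible connections on $X_K$, all of type $\nu$ or all holomorphic. Then the $t_j$ span $\bigoplus_i\Hom_K(H_i,W_i)$.
\item Let $B=\C[\epsilon]/(\epsilon^2)$, and let $\widetilde E$ be the family over $B$ given by a nonzero tangent vector to $\M_{pc}$. Then the $t_j$ span $\Hom_B(\widetilde H,\widetilde W)$ over $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Expansion at $o$ gives a morphism of differential modules over $K(X)$,
$$\bigoplus_i E_{i,\eta}\otimes_K W_i^*\longrightarrow K((z)),\qquad s\otimes w\longmapsto\langle w,s\rangle .$$
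The $E_{i,\eta}$ are simple, and pairwise non-isomorphic by Lemma \ref{lem:irr}(2). By Schur's lemma, a simple submodule of the source has the form $E_{i,\eta}\otimes w$ with $w\neq0$. It is not in the kernel, because a rational section can take any value at $o$. Hence the morphism is injective, and so is its restriction to $\bigoplus_iH_i\otimes W_i^*$. This says that no nonzero linear form on $\bigoplus_i\Hom(H_i,W_i)$ kills all the $t_j$.

(2) Let $E=\widetilde E/\epsilon\widetilde E$. The differential module $\widetilde E_\eta$ is an extension of $E_\eta$ by itself. A splitting would give $\widetilde E_\eta\cong E_\eta\otimes B$, and the tangent vector would be zero by Lemma \ref{lem:irr}(2). So the socle of $\widetilde E_\eta$ is $\epsilon\widetilde E_\eta$.

The $B$-module $\widetilde W^*=\Hom_\C(\widetilde W,\C)$ is free. Therefore $N=\widetilde E_\eta\otimes_B\widetilde W^*$ has socle $\epsilon N=E_\eta\otimes W^*$. The expansion map $N\to\C((z))$ is injective on the socle by the proof of (1), so it is injective. Now restrict it to $\widetilde H\otimes_B\widetilde W^*$, which is the $\C$-dual of $\Hom_B(\widetilde H,\widetilde W)$.
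\end{proof}

\begin{corollary}\label{cor:bpf}
The block Wronskians generate $\Theta_\ell$ at every point of $\M$.
\end{corollary}

\begin{proof}
A point of $\M$ is represented by a direct sum $E=\bigoplus E_i$ of irreducible connections. There is only one summand in the parabolic case. In the holomorphic case $e=k+1-g$ does not depend on the rank. Thus in both cases
\begin{equation}\label{eq:prod}
\theta_A(E)=\prod_i\theta_A(E_i).
\end{equation}
By Lemma \ref{lem:span}(1), we can choose $A$ so that $\sum t_j\otimes A_j$ is invertible for every $E_i$.
\end{proof}

Let $Y$ be the blow-up of $\M_{pc}\times\M_{pc}$ along the diagonal. Let $F$ be the exceptional divisor, and $q,q':Y\to\M_{pc}$ the two projections.

\begin{proposition}\label{prop:diag}
The $\Q$-line bundle
$$\delta\,(q^*\Lambda+q'^*\Lambda)-cF$$
is semiample for all rational numbers $\delta>0$ and $c\geq0$. Moreover, finitely many sections of $\Lambda$ define an injective morphism to a projective space, and $\Lambda$ is ample.
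\end{proposition}

\begin{proof}
Let $\mathcal G$ be the vector bundle on $\M_{pc}$ with fibres $\Hom(H,W)$. Its rank is $r(\chi+rk)$. By \eqref{eq:detH}, its determinant is $\Lambda$ for every $k$.

Each $y\in Y$ defines a subscheme $Z_y\subset\M_{pc}$ of length two. The spaces $\HH^0(Z_y,\mathcal G)$ are the fibres of the vector bundle
$$\mathcal G^{[2]}=\ker\bigl(q^*\mathcal G\oplus q'^*\mathcal G\longrightarrow q^*\mathcal G|_F\bigr),$$
where the arrow is the difference of the two restrictions. The sections $(t_j,t_j)$ generate $\mathcal G^{[2]}$, by Lemma \ref{lem:span}(1) outside $F$ and by Lemma \ref{lem:span}(2) along $F$. Hence
$$\det\mathcal G^{[2]}=q^*\Lambda+q'^*\Lambda-r(\chi+rk)F$$
is globally generated for all large $k$. So is $q^*\Lambda+q'^*\Lambda$, and the first assertion follows by convexity.

For $a\neq b$ in $\M_{pc}$, we have found a section of $\Lambda\boxtimes\Lambda$ that vanishes on the diagonal but not at $(a,b)$. Its restriction to $\{a\}\times\M_{pc}$ vanishes at $a$ but not at $b$. By noetherianity, finitely many sections of $\Lambda$ define an injective morphism to a projective space. This morphism is quasi-affine by Zariski's main theorem, so $\Lambda$ is ample.
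\end{proof}

\section{Divisor at infinity}\label{inf}

Let $L$ be a line bundle on a variety $U$. Choose a projective compactification $\overline U$ on which $L$ extends to a line bundle $\overline L$, and such that $\overline U\setminus U$ is the support of an effective Cartier divisor $D$.

An \emph{arc} is a morphism $\Spec R\to\overline U$ over $\C$ that sends the generic point into $U$, where $R$ is a discrete valuation ring. Let $v$ be the valuation. Local equations of $D$ and local frames of $\overline L$ define $v(D)\geq0$, and $v(s)\in\Z\cup\{\infty\}$ for $s\in\HH^0(U,L)$.

We call $L$ \emph{exhaustive} if $\overline U,D,\overline L$ can be chosen with the following property. For every $b>0$ there is a finite dimensional space $V_b\subset\HH^0(U,L)$ generating $L$ such that
\begin{equation}\label{eq:exh}
\min_{s\in V_b}v(s)\leq-b\,v(D)\qquad\text{for every arc.}
\end{equation}
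This condition takes the place of numerical effectiveness of the divisor at infinity in a compactification such as Simpson's \cite{S3}.

Exhaustiveness is preserved by pull-back under a projective morphism: extend the morphism to compactifications, and pull back $D$, $\overline L$ and $V_b$. It is preserved by external products, by multiplying sections. It is also preserved by tensoring with a globally generated line bundle, since such a bundle has a globally generated extension after blowing up the boundary.

The next proof uses Dwork's principle that the solutions of a differential equation bound its coefficients; see \cite{Ke}.

\begin{proposition}\label{prop:exh}
The line bundle $\Theta_\ell$ on $\M$ is exhaustive, and the spaces $V_b$ can be taken to be spanned by block Wronskians.
\end{proposition}

\begin{proof}
Choose any $\overline\M,D,\overline\Theta_\ell$ as above, and fix $b$. Let $T_N$ be the span of the $\theta_A$ with $A_j=0$ for $j>N$. It is finite dimensional, and generates $\Theta_\ell$ for large $N$. Suppose that for every large $N$ there is an arc $v_N$ with
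$$v_N(s)>-b\,v_N(D)\qquad\text{for all }s\in T_N .$$
Then $v_N(D)>0$, because $T_N$ generates $\Theta_\ell$ over $\M$.

\emph{Step 1: a limit point.} After passing to a subsequence, all the arcs lie in one affine open set $\Spec B\subset\overline\M$ on which $\overline\Theta_\ell$ is trivial and $D$ has an equation $f$. The functions
$$a\longmapsto 2^{-v_N(a)/v_N(f)}\in[0,1]$$
are multiplicative ultrametric seminorms on $B$, trivial on $\C$. So is their limit $|\cdot|$ along a non-principal ultrafilter. Let $\mathfrak p$ be its kernel, and $K$ the fraction field of $B/\mathfrak p$. Since $|f|=1/2$, we obtain a $K$-point of $\M$. At this point
\begin{equation}\label{eq:bound}
|\theta_A|\leq2^b\qquad\text{for all }A.
\end{equation}
Replace $K$ by a finite extension and extend the absolute value. We may then assume that the point is represented by a direct sum $E=\bigoplus E_i$ of absolutely irreducible connections on $X_K$. Choose bases of the spaces $H_i$ and $W_i$.

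\emph{Step 2: the matrices $t_j$ are bounded.} Regard $\theta_A(E_i)$ as a polynomial $P_{i,N}$ in the entries of $A_{-k},\dots,A_N$. Let $\|P_{i,N}\|$ be the maximum absolute value of its coefficients. The coefficients of a polynomial are $\C$-linear combinations of its values at complex points. Hence \eqref{eq:prod}, \eqref{eq:bound} and Gauss's lemma show that $\prod_i\|P_{i,N}\|$ is bounded independently of $N$. Each factor is nondecreasing in $N$, and positive for large $N$ by Lemma \ref{lem:span}(1). So each factor is bounded.

Fix $i$, a complex matrix $C\neq0$ in $\Hom(\C^\ell,\C^e)$, and an isomorphism
$$\Phi:H_i\otimes K^\ell\longrightarrow W_i\otimes K^e .$$
By Lemma \ref{lem:span}(1), $\Phi$ is a finite sum $\sum t_a\otimes A^0_a$, where the $A^0_a$ have entries in $K$. The degree of $P_{i,N}$ is independent of $N$. Therefore $\det(\Phi+u\,t_j\otimes C)$ is a polynomial in $u$ whose coefficients are bounded independently of $j$. Its linear coefficient is
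$$\det\Phi\cdot\Tr\bigl(\Phi^{-1}\circ(t_j\otimes C)\bigr).$$
Apply this to finitely many $\Phi$ whose inverses span $\Hom(W_i\otimes K^e,H_i\otimes K^\ell)$. It follows that the $t_j$ are bounded.

\emph{Step 3: a differential equation with integral coefficients.} Let $\mathcal B\subset K((z))$ be the ring of Laurent series with bounded coefficients. The norm $|\sum c_jz^j|=\sup|c_j|$ is multiplicative, being the limit of the multiplicative norms $\sup|c_j|\rho^j$ as $\rho$ increases to $1$. It extends to the fraction field $\mathcal F$ of $\mathcal B$, and satisfies $|\varphi'|\leq|\varphi|$ there. The field $\mathcal F$ contains $K(X)$. Since $H_i$ spans $E_{i,\eta}$, Step 2 shows that all rational sections of $E_i$ have their components in $\mathcal F$.

Let $m$ be the rank of $E_i$, write $\nabla$ for $\nabla_{d/dz}$, and take $0\neq s\in E_{i,\eta}$. By irreducibility, $s,\nabla s,\dots,\nabla^{m-1}s$ is a basis of $E_{i,\eta}$. Thus
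$$\nabla^ms+a_1\nabla^{m-1}s+\dots+a_ms=0,\qquad a_j\in K(X).$$
The components $\varphi_1,\dots,\varphi_m\in\mathcal F$ of $s$ are linearly independent solutions of the corresponding scalar equation. Let $w_j$ be the Wronskian of $\varphi_1,\dots,\varphi_j$, with $w_0=1$, and put $u_j=w_j/w_{j-1}$. The classical factorization
$$\partial^m+a_1\partial^{m-1}+\dots+a_m=\Bigl(\partial-\frac{u_m'}{u_m}\Bigr)\cdots\Bigl(\partial-\frac{u_1'}{u_1}\Bigr)$$
shows that $|a_j|\leq1$. Indeed, the valuation ring of $\mathcal F$ contains every $u_j'/u_j$ and is stable under $\partial=d/dz$.

\emph{Step 4: the contradiction.} Write each $a_j$ as a quotient of two sums $\sum c_\alpha\psi_\alpha$, where $c_\alpha\in K$ and the $\psi_\alpha\in\C(X)$ are linearly independent over $\C$. The Laurent coefficients of such a sum span the same complex vector space as the $c_\alpha$. So its norm is $\max|c_\alpha|$. We may therefore assume that all $|c_\alpha|\leq1$, and that one coefficient of each denominator is $1$.

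Let $B'\subset K$ be generated by $B/\mathfrak p$ and these finitely many coefficients, for all $i$ and $j$. It lies in the valuation ring of $K$, so $f$ is not a unit of $B'$. Since $B'$ is noetherian and $K$ is finitely generated over $\C$, there is a discrete valuation ring $R\supset B'$ with fraction field $K$ in which $f$ is not a unit.

The denominators above remain nonzero on the special fibre of $X_R$. Hence $a_j\in\OO_{X_R,\eta_0}$, and the sections $s,\dots,\nabla^{m-1}s$ span a $\nabla$-stable lattice in each $E_{i,\eta}$. By Lemma \ref{lem:ext}, the $K$-point extends to a morphism $\Spec R\to\M$. (If the determinant is fixed, we use that $\M_{pc}$ is closed in $\M_{pc}(r,\nu)$.) But the map $B\to R$ extends the same $K$-point to an arc whose closed point lies in $D$. This is impossible, since $\overline\M$ is separated.
\end{proof}

\begin{lemma}\label{lem:proper}
Let $L$ be exhaustive on $U$, let $s\in\HH^0(U,L)$, and put $U_s=\{s\neq0\}$. If $b$ is large and the span of $s_1,\dots,s_N$ contains $V_b$, then
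$$(s_1/s,\dots,s_N/s):U_s\longrightarrow\mathbb A^N$$
is proper.
\end{lemma}

\begin{proof}
Choose $b_0$ such that $s$ extends to a section of $\overline L(b_0D)$, and let $b>b_0$. Consider an arc with generic point in $U_s$ along which all $s_i/s$ are regular. Then
$$-b_0\,v(D)\leq v(s)\leq\min_iv(s_i)\leq-b\,v(D).$$
This forces $v(D)=0$ and $v(s)=0$, so the arc lies in $U_s$. The valuative criterion applies.
\end{proof}

We use the Kawamata--Viehweg theorem in the following form \cite[Theorem 9.1.18]{La}. On a smooth projective variety, let $L$ be a line bundle and $C$ a $\Q$-divisor with simple normal crossing support. If $L+C$ is nef and big, then $\omega\otimes L(\lceil C\rceil)$ has no higher cohomology.

\begin{theorem}\label{thm:van}
Let $U$ be a smooth variety. Let $P$ be an exhaustive line bundle on $U$, finitely many sections of which define a generically finite morphism to a projective space. If $L$ is a line bundle such that $L-\delta P$ is semiample for some rational $\delta>0$, then
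$$\HH^i(U,\omega_U\otimes L)=0\qquad\text{for all }i>0 .$$
\end{theorem}

\begin{proof}
Take $\overline U,D,\overline P$ as in the definition of exhaustiveness. After blowing up the boundary, we may assume that $\overline U$ is smooth and that a multiple of $L-\delta P$ has a globally generated extension. Choose an extension $\overline L$ of $L$. Then there is a $\Q$-divisor $B_0$, supported on $D$, such that $\overline L-\delta\overline P+B_0$ is nef. Choose $b_0$ with $B_0\geq-b_0D$.

Every class in $\HH^i(U,\omega_U\otimes L)$ comes from $\HH^i(\overline U,\omega_{\overline U}\otimes\overline L(mD))$ for some $m$. Fix $m$, and take $b>0$ with $\delta b\geq m+b_0$. Enlarge $V_b$ so that it defines a generically finite morphism. Let $\pi:U'\to\overline U$ be a smooth projective modification that is an isomorphism over $U$, has simple normal crossing boundary, and resolves the rational map given by $V_b$.

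On $U'$ the space $V_b$ generates a nef and big line bundle $\pi^*\overline P(B)$, with $B$ supported on the boundary. Applying \eqref{eq:exh} at the generic points of the boundary gives $B\geq b\,\pi^*D$. Put $C=\delta B+\pi^*B_0$. Then $C\geq m\,\pi^*D$, and
$$\pi^*\overline L+C=\pi^*(\overline L-\delta\overline P+B_0)+\delta(\pi^*\overline P+B)$$
is nef and big. The restriction map to $U$ factors as
$$\HH^i(\overline U,\omega_{\overline U}\otimes\overline L(mD))\longrightarrow\HH^i(U',\omega_{U'}\otimes\pi^*\overline L(\lceil C\rceil))\longrightarrow\HH^i(U,\omega_U\otimes L),$$
and the middle group is zero for $i>0$.
\end{proof}

\section{Syzygies of the moduli space of parabolic connections}\label{syz}

In this section $\M=\M_{pc}$. The projection $q:Y\to\M$ is smooth. For $p\geq0$, let $Y_p$ be the fibre product of $p$ copies of $q$, so that $Y_0=\M$. It is smooth, and has a projective birational morphism
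$$(q_0,q_1,\dots,q_p):Y_p\longrightarrow\M^{p+1}.$$
Here $q_0$ is the common projection, and $q_j$ is $q'$ on the $j$-th copy. Let $F_j$ be the pull-back of $F$ from the $j$-th copy. From \eqref{eq:K} we get
$$\omega_{Y_p}\cong\OO\bigl((n-1)(F_1+\dots+F_p)\bigr).$$

\begin{proposition}\label{prop:Yp}
Let $L_0,\dots,L_p$ be ample line bundles on $\M$, and let $m\geq0$. Then
$$\HH^i\Bigl(Y_p,\ \bigotimes_{j=0}^pq_j^*L_j\otimes\OO\bigl(-m(F_1+\dots+F_p)\bigr)\Bigr)=0\qquad\text{for all }i>0 .$$
\end{proposition}

\begin{proof}
The line bundle in question is $\omega_{Y_p}\otimes N$, where
$$N=\sum_{j=0}^pq_j^*L_j-c\sum_{j=1}^pF_j,\qquad c=m+n-1 .$$
By Propositions \ref{prop:diag} and \ref{prop:exh}, $P=\sum_{j=0}^pq_j^*\Lambda$ satisfies the hypotheses of Theorem \ref{thm:van}. We have
\begin{align*}
N-\delta P={}&q_0^*\bigl(L_0-(p+1)\delta\Lambda\bigr)+\sum_{j=1}^pq_j^*(L_j-2\delta\Lambda)\\
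&+\sum_{j=1}^p\bigl(\delta(q_0^*\Lambda+q_j^*\Lambda)-cF_j\bigr).
\end{align*}
For small rational $\delta>0$, the terms in the first line are semiample because the $L_j$ are ample. The terms in the second line are semiample by Proposition \ref{prop:diag}. Now apply Theorem \ref{thm:van}.
\end{proof}

Let $\mathcal I$ be the ideal sheaf of the diagonal in $\M\times\M$.

\begin{theorem}\label{thm:main}
Let $L$ and $L'$ be ample line bundles on $\M=\M_{pc}$, and put $V=\HH^0(\M,L)$.
\begin{enumerate}
\item $\HH^i(\M,L)=0$ for all $i>0$.
\item For every $m\geq0$, the Gaussian map
$$\HH^0\bigl(\M\times\M,\ \mathcal I^m\otimes(L\boxtimes L')\bigr)\longrightarrow\HH^0(\M,\ \Sym^m\Omega^1_\M\otimes L\otimes L')$$
is surjective. In particular, so is the multiplication map
$$\HH^0(\M,L)\otimes\HH^0(\M,L')\longrightarrow\HH^0(\M,L\otimes L').$$
\item $L$ is very ample.
\item The map $\Sym V\to R(L)$ is surjective, and for every $p\geq1$ the space $\Tor_p^{\Sym V}(R(L),\C)$ is concentrated in degree $p+1$.
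\end{enumerate}
\end{theorem}

\begin{proof}
(1) This is Proposition \ref{prop:Yp} for $p=0$.

(2) The derived direct image of $\OO_Y(-(m+1)F)$ on $\M\times\M$ is $\mathcal I^{m+1}$. So the case $p=1$ gives
$$\HH^1\bigl(\M\times\M,\ \mathcal I^{m+1}\otimes(L\boxtimes L')\bigr)=0 .$$
Since $\mathcal I^m/\mathcal I^{m+1}=\Sym^m\Omega^1_\M$, the Gaussian map is surjective. For $m=0$ it is the multiplication map.

(3) Choose $a$ such that $L^a$ is very ample, and finitely many sections of $L^a$ that define an embedding. By (2), they are polynomials of degree $a$ in finitely many sections of $L$. These sections of $L$ have no common zero, and they also define an embedding.

(4) Surjectivity follows from (2). Define a quasi-coherent sheaf $\mathcal K$ by
\begin{equation}\label{eq:ker}
0\longrightarrow\mathcal K\longrightarrow V\otimes\OO_\M\longrightarrow L\longrightarrow0 .
\end{equation}
This sequence is locally split, so $\mathcal K$ is flat. Tensor the ideal sequence of the diagonal with $\OO\boxtimes L$, and push it forward along the first projection. By (1) and (3) we obtain
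$$Rq_*\bigl(q'^*L(-F)\bigr)=\mathcal K .$$
Since $q$ is flat, the K\"unneth formula gives
$$Rq_{0*}\bigotimes_{j=1}^{p}q_j^*L(-F_j)=\mathcal K^{\otimes p}.$$
Proposition \ref{prop:Yp} now shows that $\HH^1(\M,\mathcal K^{\otimes p}\otimes L^a)=0$ for all $p\geq0$ and $a\geq1$. In characteristic zero, exterior powers are direct summands of tensor powers. Hence
\begin{equation}\label{eq:wedge}
\HH^1\bigl(\M,{\textstyle\bigwedge^{p}}\mathcal K\otimes L^a\bigr)=0\qquad(p\geq0,\ a\geq1).
\end{equation}

The Koszul complex of $V$ resolves $\C$, as it is the direct limit of the Koszul complexes of the finite dimensional subspaces of $V$. So $\Tor_p^{\Sym V}(R(L),\C)_{p+a}$ is the homology of
$${\textstyle\bigwedge^{p+1}}V\otimes R(L)_{a-1}\longrightarrow{\textstyle\bigwedge^{p}}V\otimes R(L)_a\longrightarrow{\textstyle\bigwedge^{p-1}}V\otimes R(L)_{a+1}.$$
For $a=0$ and $p\geq1$ the second arrow is injective. Let $a\geq2$. From \eqref{eq:ker} we have exact sequences
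$$0\longrightarrow{\textstyle\bigwedge^{j+1}}\mathcal K\longrightarrow{\textstyle\bigwedge^{j+1}}V\otimes\OO_\M\longrightarrow{\textstyle\bigwedge^{j}}\mathcal K\otimes L\longrightarrow0 .$$
They identify the kernel of the second arrow with $\HH^0(\M,\bigwedge^p\mathcal K\otimes L^a)$. They also embed its quotient by the image of the first arrow in $\HH^1(\M,\bigwedge^{p+1}\mathcal K\otimes L^{a-1})$. This group is zero by \eqref{eq:wedge}.
\end{proof}

A \emph{tautological line bundle of level $\ell\in\Z$} is one with fibres
$$L(\ell,a)=(\det R\Gamma(X,E))^{-\ell}\otimes(\det E_o)^{a_o}\otimes\bigotimes_{x,i}(\det E^x_i)^{a^x_i},$$
where the integers $a=(a^x_i)$ and $a_o$ satisfy $ra_o+\sum m^x_ia^x_i=\ell\chi$. In the setting of \cite{Si} with fixed determinant, every line bundle is of this form, by \cite[section 3]{Si} and \cite{LS}.

\begin{proposition}\label{prop:cone}\mbox{}
\begin{enumerate}
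\item If $s$ is a section of an ample line bundle on $\M$, then $\M_s$ is affine.
\item Every tautological line bundle of positive level is very ample. If $\M$ is not affine, then no other tautological line bundle is ample.
\end{enumerate}
\end{proposition}

For the non-affineness of these moduli spaces, see \cite{BR} and \cite{BIKS}.

\begin{proof}
(1) After replacing $s$ by a power, the line bundle is the tensor product of $\Lambda$ and a globally generated line bundle. It is then exhaustive and separates points. By Lemma \ref{lem:proper}, $\M_s$ has a proper injective morphism to an affine space. Such a morphism is finite.

(2) Replace $E$ by the kernel $E'$ of the projection $E\to E^x_i$. The fibre $E'_x$ is an extension of $\bigoplus_{j\neq i}E^x_j$ by a space isomorphic to $E^x_i$, on which the residue acts by $\nu^x_i+1$. By (G1), the new residue is semisimple and has the same eigenbundles. The new residue datum is generic. Performing this operation for all $i$ replaces $E$ by $E(-x)$. So each such operation is an isomorphism of moduli spaces.

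The operation divides $\det R\Gamma(X,E)$ by $\det E^x_i$ and does not change $E_o$. Apply Proposition \ref{prop:diag} after any sequence of these operations and their inverses. We find that $L(r,rc)$ is ample for every integer vector $c=(c^x_i)$. If $\ell>0$, then $a/\ell$ is a rational convex combination of integer vectors. So a power of $L(\ell,a)$ is a product of bundles $L(r,rc)$. Thus $L(\ell,a)$ is ample, and it is very ample by Theorem \ref{thm:main}.

Finally, suppose that a tautological bundle $L$ of level $\leq0$ is ample. For large $N$ the bundle $L^N\otimes\Lambda^{-1}$ is globally generated. Its inverse has positive level, so it is ample. Therefore $\OO_\M$ is ample, and $\M$ is affine by (1) with $s=1$.
\end{proof}

\section{Moduli space of holomorphic connections}\label{hol}

In this section $g\geq2$ and $\M=\M_{dR}(r)$. Thus $\ell=1$, $e=k+1-g$ and $A_j\in\C^e$. We give $\HH^0(\M^{\an},\Theta)$ the topology of locally uniform convergence.

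\begin{theorem}\label{thm:dense}
The block Wronskians span a dense subspace of $\HH^0(\M^{\an},\Theta)$.
\end{theorem}

\begin{proof}
Let $\widetilde X$ be the universal cover of $X$ based at $o$, with the points above $o$ removed. It is connected. For $y\in\widetilde X$, let $\ev_y:H\to W$ be evaluation at the endpoint of the path $y$, followed by parallel transport back to $o$. Near the base point we have $\ev_y=\sum_jt_jz(y)^j$. We also have $\ev_{\gamma y}=\rho(\gamma)\ev_y$ for $\gamma\in\pi_1(X,o)$, where $\rho$ is the monodromy.

Let $T$ be the span of the block Wronskians. Let $T'$ be the span of the holomorphic sections
\begin{equation}\label{eq:evdet}
\det\Bigl(\sum_\alpha\ev_{y_\alpha}\otimes\, c_\alpha:\ H\longrightarrow W\otimes\C^e\Bigr),
\end{equation}
where the sums are finite, $y_\alpha\in\widetilde X$ and $c_\alpha\in\C^e$. These expressions are holomorphic in the framed connection and in the $y_\alpha$. They are invariant under change of frame, so they descend to $\M^{\an}$.

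We first show that $T$ and $T'$ have the same closure. Let $Q$ be the symmetric $h$-linear form with $Q(\Phi,\dots,\Phi)=\det\Phi$. By polarization, $T'$ and $T$ are spanned respectively by the sections
$$Q(\ev_{y_1}\otimes\, c_1,\dots,\ev_{y_h}\otimes\, c_h)\qquad\text{and}\qquad Q(t_{j_1}\otimes c_1,\dots,t_{j_h}\otimes c_h).$$
Apply a continuous linear form $\lambda$ to the first expression. We get a holomorphic function on $\widetilde X^h$, whose Laurent coefficients at the base point are the values of $\lambda$ on the second expressions. By the identity theorem, $\lambda$ kills $T$ if and only if it kills $T'$. The Hahn--Banach theorem gives $\overline T=\overline{T'}$.

Now compose the map in \eqref{eq:evdet} with the endomorphism of $W\otimes\C^e=W^{\oplus e}$ that is $1+u\rho(\gamma)$ on the first summand and the identity on the others. The result is again a map of the same form. So $T'$ is stable under multiplication by $\det(1+u\rho(\gamma))$ for every $u\in\C$, and hence by $\Tr\rho(\gamma)$.

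Polynomials in the traces are dense in $\OO(\M^{\an})$, because they are the regular functions on the affine character variety. Therefore $\overline T$ is an $\OO(\M^{\an})$-module. By Corollary \ref{cor:bpf} it contains finitely many sections that generate $\Theta$. Since $\M^{\an}$ is Stein, Cartan's Theorem B shows that they generate $\HH^0(\M^{\an},\Theta)$ as a module.
\end{proof}

\begin{theorem}\label{thm:va}
For every $r\geq1$, the line bundle $\Theta$ on $\M_{dR}(r)$ is very ample, and finitely many block Wronskians define an embedding. For every finite subscheme $Z$, the block Wronskians span $\HH^0(Z,\Theta|_Z)$.
\end{theorem}

\begin{proof}
The restriction map $\HH^0(\M^{\an},\Theta)\to\HH^0(Z,\Theta|_Z)$ is continuous, and it is surjective because $\M^{\an}$ is Stein. Its target is finite dimensional. So the last assertion follows from Theorem \ref{thm:dense}.

By noetherianity, finitely many block Wronskians $s_1,\dots,s_a$ define an injective unramified morphism to a projective space. By Proposition \ref{prop:exh} and Lemma \ref{lem:proper}, we can add finitely many more so that the resulting morphism $\phi$ is proper over each of the coordinate charts $\{s_i\neq0\}$, $1\leq i\leq a$. These charts cover the image of $\phi$. A proper, injective and unramified morphism of complex varieties is a closed embedding. Hence $\phi$ is a locally closed embedding.
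\end{proof}

By restriction, the same holds for connections with fixed determinant.

\begin{proposition}\label{prop:finite}
Let $U$ be a normal variety with rational singularities and trivial canonical sheaf, and let $\phi:U\to\M_{dR}(r)$ be a finite morphism. Let $L$ be an ample line bundle on $U$. Then $\HH^0(U,L)\to\HH^0(Z,L|_Z)$ is surjective for every finite subscheme $Z\subset U$.
\end{proposition}

\begin{proof}
Let $I$ be the ideal of the finite set $\phi(Z)$, and let $c\geq 1$. Apply Theorem \ref{thm:va} to the subscheme defined by $I^{c+1}$, together with any one further point. By Nakayama's lemma, $I^c\otimes\Theta$ is globally generated.

Put $\mathfrak a=I\OO_U$. Let $\mu:U'\to U$ be a projective resolution with $\mathfrak a\OO_{U'}=\OO(-F')$ invertible, and put $P=\mu^*\phi^*\Theta$. Then $P$ is exhaustive and defines a generically finite morphism. Moreover, $P-cF'$ is globally generated for all $c\geq0$. For small rational $\delta>0$, it follows that
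$$\mu^*L-cF'-\delta P=(\mu^*L-2\delta P)+(\delta P-cF')$$
is semiample. Put $J_c=\mu_*(\omega_{U'}(-cF'))$. By Theorem \ref{thm:van} and the Leray spectral sequence, $\HH^1(U,J_c\otimes L)=0$.

Since $\mu_*\omega_{U'}=\omega_U\cong\OO_U$, the sheaf $J_c$ is the ideal of a finite subscheme. As $\mu$ is proper, $\bigoplus_cJ_c$ is a finitely generated module over the Rees algebra of $\mathfrak a$. So there is a $c_0$ with $J_c\subset\mathfrak a^{c-c_0}$ for all $c\geq c_0$. For large $c$ the subscheme defined by $J_c$ therefore contains $Z$, and the assertion follows.
\end{proof}

\begin{corollary}\label{cor:G}
Let $G$ be a simply connected semisimple group, and let $\M_{dR}(G)$ be the moduli space of holomorphic $G$-connections on $X$. Every ample line bundle on $\M_{dR}(G)$ separates all finite subschemes. In particular, it is base point free and separates points and tangent vectors.
\end{corollary}

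\begin{proof}
By \cite[section 9]{S2}, $\M_{dR}(G)$ is analytically isomorphic to the $G$-character variety, and a faithful representation of $G$ induces a finite map of character varieties. So the algebraic morphism $\M_{dR}(G)\to\M_{dR}(r)$ is finite. For $g\geq2$, the character variety with Goldman's form has symplectic singularities \cite{HSS}. Hence $\M_{dR}(G)$ is normal with rational singularities. Goldman's form is algebraic on the moduli space of connections as well \cite{Bi}, and its top power trivializes the canonical sheaf. Proposition \ref{prop:finite} applies.
\end{proof}

\begin{remark}
Corollary \ref{cor:G} gives an injective unramified morphism to a projective space. We have not shown that it is a locally closed embedding for general $G$. Nor have we determined the syzygies of the singular space $\M_{dR}(r)$. The proof of Proposition \ref{prop:diag} does not apply there, because distinct semisimple connections can have a common summand.
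\end{remark}

\begin{question}
Does the section ring of $\Theta$ on $\M_{dR}(r)$ have a linear resolution?
\end{question}

\end{document}
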